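\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathfrak L}
\newcommand{\X}{\mathfrak X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\s}{\mathsf s}
\newcommand{\mbar}{\bar{\mathsf m}}
\newcommand{\Cd}{C_{\mathrm{def}}}
\newcommand{\Cn}{\widehat C_{\mathrm{def}}}
\newcommand{\Cl}{C_{\mathrm{def,lin}}}
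\newcommand{\Cnl}{\widehat C_{\mathrm{def,lin}}}
\newcommand{\Ca}{C_{\mathrm{alt}}}
\newcommand{\Hd}{H_{\mathrm{def}}}
\DeclareMathOperator{\VE}{VE}
\DeclareMathOperator{\TW}{TW}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pair}{Pair}

\title[An $L_\infty$-structure on the deformation complex]{An $L_\infty$-structure on the deformation complexes of Lie groupoids and VB-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a canonical $L_\infty$-structure on the deformation complex of every Lie groupoid. It restricts to the linear deformation complex of a VB-groupoid, and its Maurer--Cartan elements are the formal deformations of the groupoid structure. This answers a question of La Pastina and strengthens his linear van Est and Morita invariance theorems. The van Est map is a strict $L_\infty$-morphism to the deformation DGLA of the Lie algebroid. If the source fibers are homologically $k$-connected, it induces an isomorphism in cohomology in degrees less than $k$ and an injection in degree $k$. Morita equivalent groupoids have quasi-isomorphic $L_\infty$-algebras. Finally, we show that higher brackets cannot be avoided: every natural $L_\infty$-structure extending the Lie bracket of vector fields has non-zero brackets of all odd arities, so there is no natural DGLA structure.
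\end{abstract}

\maketitle

\section{Introduction}

Lie groupoids include Lie groups, group actions and foliations, and up to Morita equivalence they present differentiable stacks. Their infinitesimal counterparts are Lie algebroids. Vector bundles in these two categories are called \emph{VB-groupoids} and \emph{VB-algebroids}; the basic examples come from representations and from tangent and cotangent bundles.

A deformation problem is expected to be governed by a differential graded Lie algebra (DGLA), or by an $L_\infty$-algebra. For a Lie algebroid $A$, Crainic and Moerdijk \cite{CM} found such a DGLA $\Cd(A)$. For a Lie groupoid $\G$, Crainic, Mestre and Struchiner \cite{CMS} found a cochain complex $\Cd(\G)$ that describes deformations to first order. A VB-groupoid $\W$ has a subcomplex $\Cl(\W)\subset\Cd(\W)$ of linear cochains \cite{ETV}, studied in La Pastina's thesis \cite{LP} and in his paper with Vitagliano \cite{LV}. The main theorems of \cite{LP} concern its cohomology: the van Est map is an isomorphism in degrees $p<k$ when the source fibers are $k$-connected, and Morita equivalent VB-groupoids have isomorphic cohomologies. Neither involves a bracket. Indeed, \cite{LP} singles out as its most interesting open problem that of finding a DGLA or $L_\infty$-structure on $\Cd(\G)$, and notes that it is open even for Lie groups (see also \cite{Ca}).

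In this paper we solve that problem and prove both theorems at the level of $L_\infty$-algebras. The following statements hold for every Lie groupoid and, with linear cochains, for every VB-groupoid.
\begin{enumerate}
\item The complex $\Cd(\G)$ has an $L_\infty$-structure $(\ell_n)$, with $\ell_1=\delta$, that depends on no choices. It is \emph{natural}: cochains related by a groupoid morphism have related brackets (Theorem \ref{thm:main}).
\item Its normalized Maurer--Cartan elements are exactly the formal deformations of $\G$ with fixed source and unit, and equivalence of Maurer--Cartan elements is isomorphism of deformations (Theorem \ref{thm:MC}).
\item The van Est map takes $\ell_2$ to the bracket of $\Cd(A)$ and kills $\ell_n$ for $n\geq3$. If the source fibers are homologically $k$-connected, it is bijective on $H^p$ for $p<k$ and injective on $H^k$ (Theorem \ref{thm:VE}). It need not be surjective on $H^k$.
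\item Morita equivalences induce zigzags of strict $L_\infty$-quasi-isomorphisms (Theorem \ref{thm:Morita}).
\end{enumerate}
We also construct an explicit DGLA quasi-isomorphic to $\Cd(\G)$. One might hope for a natural DGLA structure on $\Cd(\G)$ itself, but Theorem \ref{thm:nogo} shows that there is none.

The starting point is that a deformation cochain determines a compatible family of vector fields on the whole nerve of $\G$. In non-negative degrees, this makes the normalized deformation complex the normalized complex of a cosimplicial Lie algebra. The degree $-1$ part, which Morita invariance requires, is incorporated by attaching an odd variable to each vertex of the nerve.

Some related structures were known. Sections of $A$ and multiplicative vector fields form a Morita invariant Lie 2-algebra \cite{BL,OW}, which accounts for degrees $-1$ and $0$. Pridham \cite{Pr} treats polyvector fields on differentiable stacks through homotopy limits over resolutions by DG-manifolds. That gives an abstract reason to expect a DGLA model, but not brackets on the complex of \cite{CMS}. We rely on several known tools: Dupont's contraction \cite{Du,Ge} and its use in homotopy transfer \cite{CG,FM}, the description of the resulting Maurer--Cartan elements by Fiorenza, Manetti and Martinengo \cite{FMM}, and \v Severa's approach to differentiation \cite{Se}. The range of degrees in (3) follows from theorems of Crainic \cite{Cr} and Cabrera--Drummond \cite{CD} once the maps are identified (see also \cite{AS}), and the cohomological input for (4) comes from \cite{dHO,LP}. The new content of (3) and (4) is the compatibility with the brackets.

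Section \ref{sec:prel} collects the background. Section \ref{sec:general} develops the general theory, and Section \ref{sec:examples} contains examples and applications, including the non-existence result.

Our deformation theory is formal. There are infinitely many brackets, and we do not address the convergence of the Maurer--Cartan series or the passage from formal deformations to smooth families.

\section{Preliminaries}\label{sec:prel}

In this section we fix notation and state the results that we take from the literature. Manifolds are Hausdorff and second countable, and the Koszul sign rule is in force. Finite sets are non-empty, and $[k]=\{0,\dots,k\}$. Degrees are as in \cite{LP}, so deformation complexes start in degree $-1$.

\subsection{Deformations of Lie groupoids and algebroids}

Let $\G\rightrightarrows M$ be a Lie groupoid with source $\s$, target $\mathsf t$, inversion $\mathsf i$, division $\mbar(g,h)=gh^{-1}$ and Lie algebroid $A$. We put $\overrightarrow a=TR_g(a)\in T_g\G$ for $a\in A_{\mathsf t(g)}$, and $\overleftarrow a=TL_gT\mathsf i(a)\in T_g\G$ for $a\in A_{\s(g)}$.

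For $k\geq0$, the space $\Cd^k(\G)$ consists of the smooth maps $c$ on $\G^{(k+1)}$ such that $c(g_0,\dots,g_k)\in T_{g_0}\G$ and $T\s\circ c$ is independent of $g_0$. The differential is
\begin{equation}\label{eq:delta}
\begin{aligned}
\delta c(g_0,\dots,g_{k+1})={}&-T\mbar\big(c(g_0g_1,g_2,\dots,g_{k+1}),c(g_1,\dots,g_{k+1})\big)\\
&+\sum_{i=1}^k(-1)^{i-1}c(g_0,\dots,g_ig_{i+1},\dots,g_{k+1})+(-1)^kc(g_0,\dots,g_k).
\end{aligned}
\end{equation}
Moreover $\Cd^{-1}(\G)=\Gamma(A)$ and $\delta\alpha=\overrightarrow\alpha+\overleftarrow\alpha$. A cochain is \emph{normalized} if
\begin{itemize}
\item[(N1)] $c(1_x,g_1,\dots,g_k)$ is tangent to the units, and
\item[(N2)] $c(g_0,\dots,g_k)=0$ whenever one of $g_1,\dots,g_k$ is a unit.
\end{itemize}
Normalized cochains and $\Gamma(A)$ form a quasi-isomorphic subcomplex $\Cn(\G)$ \cite{CMS}.

Let $(C(A),d_A)$ be the de Rham algebra of $A$, that is, the functions on $A[1]$. We view $\Cd(A)$ as the DGLA of graded derivations of $C(A)$, with differential $[d_A,-]$. A derivation $Y$ of degree $k$ corresponds to the multiderivation $D$ with symbol $\sigma$ given by $Yf=\sigma(\,\cdot\,)f$ for $f\in C^\infty(M)$ and, for $\varphi\in\Gamma(A^*)$,
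\begin{equation}\label{eq:dict}
(Y\varphi)(\alpha_0,\dots,\alpha_k)=\sum_{i=0}^k(-1)^{k-i}\sigma(\dots,\widehat{\alpha_i},\dots)\langle\varphi,\alpha_i\rangle-\langle\varphi,D(\alpha_0,\dots,\alpha_k)\rangle .
\end{equation}
The \emph{van Est map} $\VE:\Cn(\G)\to\Cd(A)$ of \cite{CMS} takes $\alpha\in\Gamma(A)$ to the contraction $\iota_\alpha$. For $k\geq0$ it is
\begin{equation}\label{eq:VE}
\VE(c)(\alpha_0,\dots,\alpha_k)=\pm\sum_{\tau\in S_{k+1}}(-1)^\tau R_{\alpha_{\tau(k)}}\cdots R_{\alpha_{\tau(0)}}c .
\end{equation}
Here $R_\alpha c=[c,\overrightarrow\alpha]|_M$ in degree $0$. In positive degree, $R_\alpha c$ is, up to sign, the derivative of $c(\dots,\gamma_\epsilon^{-1})$ in the last entry at $\epsilon=0$, where $\gamma_\epsilon$ is the flow line of $\overrightarrow\alpha$ through the unit. The sign in \eqref{eq:VE} depends only on $k$ and on conventions; ours is fixed in Proposition \ref{prop:isVE}.

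\subsection{VB-groupoids}\label{sec:VB}

A VB-groupoid is a Lie groupoid $\W\rightrightarrows E$ with a vector bundle structure over $\G\rightrightarrows M$ whose homotheties $h_\lambda$ are groupoid morphisms \cite{BCdH}. Let $W$ be its Lie algebroid. The subcomplexes $\Cl(\W)$, $\Cnl(\W)$ and $\Cl(W)$ consist of the cochains fixed by $h_\lambda$ for all $\lambda>0$. The source fibers of $\W$ are affine bundles over those of $\G$. We need three facts.
\begin{itemize}
\item[(A)] There are cochain projections of $\Cn(\W)$ and $\Cd(W)$ onto their linear parts that commute with $\VE$ \cite[\S\S4.1.2--4.1.3]{LP}.
\item[(B)] The formula $\phi(c)(\theta_0,\dots,\theta_k)=\langle\theta_0,c(g_0,\dots,g_k)\rangle$ defines a quasi-isomorphism from $\Cd(\G)$ to the shifted complex $C_{\mathrm{lin}}(T^*\G)[1]$ of fiberwise linear cochains of the cotangent groupoid \cite[Proposition 3.9]{CMS}, \cite[Lemma 3.1]{CD}. It preserves normalized cochains.
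\item[(C)] For a morphism $\Phi:\HH\to\G$ over $\pi:P\to M$, let $C(\HH,\G)$ be defined like $\Cd(\HH)$, but with values $c(h_0,\dots,h_k)\in T_{\Phi(h_0)}\G$ and with $\Gamma(\pi^*A)$ in degree $-1$. Composition with $T\Phi$ and with $\Phi$ gives cochain maps
\[
\Cd(\HH)\xrightarrow{\ \Phi_*\ }C(\HH,\G)\xleftarrow{\ \Phi^*\ }\Cd(\G).
\]
If $\Phi$ is a Morita map, both are quasi-isomorphisms, being induced by the VB-Morita maps $T^*\HH\leftarrow\Phi^*T^*\G\to T^*\G$ \cite[Theorem 4.2]{dHO}. If $\Phi$ is a VB-Morita map, the same holds for linear cochains \cite[\S4.1.4]{LP}.
\end{itemize}
We call cochains $c'$ of $\HH$ and $c$ of $\G$ \emph{$\Phi$-related} if $\Phi_*c'=\Phi^*c$.

\subsection{The nerve and its differentiation}

For a finite set $J$, let $\G_J$ be the manifold of families $(g_{ab})_{a,b\in J}$ of arrows with $g_{ab}g_{bc}=g_{ac}$. We write $x_a=\mathsf t(g_{ab})$. Any map $\varphi:J\to J'$ induces $\varphi^*:\G_{J'}\to\G_J$. For fixed $j\in J$, the arrows $g_{aj}$ identify $\G_J$ with a fibered power of $\s$. We identify $\G_{\{*\}\sqcup[k]}$ with $\G^{(k+1)}$ through $(g_{*0},g_{01},\dots,g_{k-1,k})$.

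Let $\Lambda_J$ be the exterior algebra on generators $\eta_j$, $j\in J$, of degree $-1$, with differential $\partial\eta_j=1$. It is covariant in $J$, by $\varphi_*\eta_j=\eta_{\varphi(j)}$. It is the algebra of functions on $S^J$, where $S$ is the odd line.

By \cite{Se}, the graded manifold $A[1]$ represents the groupoid morphisms $\Pair(S)\to\G$, and $d_A$ is induced by the translations of $S$. Indeed, such a morphism has the form $g_{\eta\eta'}=\gamma(\eta)\gamma(\eta')^{-1}$, where $\gamma(\eta)=1_x-\eta\xi$ is an odd curve in a source fiber, that is, a point $\xi$ of $A[1]$. This argument works with arbitrary graded parameters, including square-zero ones. The universal morphism is a family of algebra maps
\[
\ev_J:C^\infty(\G_J)\longrightarrow\Lambda_J\otimes C(A),
\]
natural in $J$, with $(\partial+d_A)\circ\ev_J=0$. For $F\in C^\infty(\G)$, put $d_1F=dF|_A\in\Gamma(A^*)$. Then
\begin{equation}\label{eq:ev}
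\ev_J(F(g_{ab}))|_{\eta_b=0}=F|_M-\eta_a\,d_1F\qquad(a\neq b).
\end{equation}
We extend $\ev_J$ linearly over $\Lambda_J$.

\subsection{Polynomial forms and homotopy transfer}

Let $F$ be a functor from finite sets, with all maps, to vector spaces. Its cochain complex is $C^k(F)=F([k])$, with differential $\check\delta=\sum(-1)^id^i_*$, where $d^i$ is the increasing map omitting $i$. Antisymmetrization $\Alt$ is a cochain projection onto the subcomplex $\Ca(F)$ of alternating cochains. Its kernel is acyclic, because $C(F)$ and $\Ca(F)$ are obtained by mapping into $F$ two projective resolutions of the constant functor, namely $J\mapsto\R[J^{\bullet+1}]$ and $J\mapsto\wedge^{\bullet+1}\R[J]$.

Let $\Omega_J$ be the polynomial forms on the simplex $\Delta^J\subset\R^J$, and give $t_j$ and $dt_j$ weight one. Let $\TW(F)$ be the complex of families $\omega_J\in\Omega_J\otimes F(J)$, of weight bounded independently of $J$, such that
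\begin{equation}\label{eq:TW}
(\varphi^*\otimes1)\,\omega_{J'}=(1\otimes\varphi_*)\,\omega_J\qquad\text{for all }\varphi:J\to J'.
\end{equation}
There are cochain maps $\int:\TW(F)\to\Ca(F)$ and $\Wh:\Ca(F)\to\TW(F)$, given in degree $k$ by
\[
\textstyle\int\omega=\int_{\Delta^{[k]}}\omega_{[k]},\qquad
\Wh(x)_J=\displaystyle\sum_{f:[k]\to J}t_{f(0)}\,dt_{f(1)}\cdots dt_{f(k)}\otimes f_*x .
\]

\begin{lemma}\label{lem:Dupont}
We have $\int\circ\Wh=1$. There is an operator $\Theta$ on $\TW(F)$, natural in $F$, with $1-\Wh\circ\int=d\Theta+\Theta d$ and $\Theta\circ\Wh=0$.
\end{lemma}

\begin{proof}
On each $\Omega_J$ this is Dupont's theorem \cite{Du}, \cite[\S3]{Ge}. Dupont's operator is a sum over $k$ of the terms $\pm\sum_{j_0<\dots<j_k}\omega_{j_0\dots j_k}P_{j_k}\cdots P_{j_0}$. Here $\omega_{j_0\dots j_k}$ is the elementary Whitney form, and $P_j$ is the Poincar\'e homotopy centered at the vertex $j$. The $P_j$ anticommute, so we may sum over all tuples and divide by $(k+1)!$. In this form the operator commutes with every $\varphi^*$, since $\varphi^*P_{\varphi(j)}=P_j\varphi^*$ and $\varphi^*t_{j'}=\sum_{\varphi(j)=j'}t_j$. It raises the weight of a $q$-form by at most $q$. Hence it acts on $\TW(F)$.
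\end{proof}

If $F$ takes values in complexes, we pass to total complexes, and the lemma is unchanged.

Let $\LL$ be a DGLA with differential $D$. Suppose that $i:K\to\LL$ and $p:\LL\to K$ are cochain maps with $pi=1$ and $1-ip=D\Sigma+\Sigma D$. The \emph{homotopy transfer theorem} \cite{FM}, \cite[\S10.3]{LoV} gives an $L_\infty$-structure on $K$ for which $i$ extends to an $L_\infty$-quasi-isomorphism. One has $\ell_2=p[i\,\cdot,i\,\cdot]$. In general, $\ell_n$ is a signed sum over binary rooted trees, with $i$ on the leaves, brackets at the vertices, $\Sigma$ on the internal edges and $p$ at the root. We use the convention in which the Maurer--Cartan equation is $\sum_n\ell_n(x,\dots,x)/n!=0$.

Throughout, $R$ is a local Artin $\R$-algebra with maximal ideal $\fm$ and residue field $\R$.

\begin{theorem}[{\cite[\S4]{FMM}}]\label{thm:FMM}
Let $\mathfrak h$ be a semicosimplicial Lie algebra. Give its cochain complex the $L_\infty$-structure transferred from its Thom--Whitney DGLA by Dupont's contraction. Then $x\in\mathfrak h^1\otimes\fm$ is a Maurer--Cartan element if and only if $e^{x_{01}}e^{x_{12}}=e^{x_{02}}$. Two Maurer--Cartan elements $x,x'$ are equivalent if and only if $e^{x'_{01}}=e^{a_0}e^{x_{01}}e^{-a_1}$ for some $a\in\mathfrak h^0\otimes\fm$.
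\end{theorem}

Here subscripts list the values of the map along which an element is pushed forward.

\section{The general theory}\label{sec:general}

We fix a Lie groupoid $\G\rightrightarrows M$. In Subsections \ref{sec:fields}--\ref{sec:Linf} we construct the $L_\infty$-structure. We then discuss deformations, the van Est map and Morita invariance.

\subsection{Deformation cochains as vector fields on the nerve}\label{sec:fields}

\begin{definition}
For a finite set $I$, let $\fn(I)$ be the space of families of vector fields $X_f\in\X(\G_J)$, indexed by the maps $f:I\to J$ to finite sets, such that $X_{\varphi f}$ is $\varphi^*$-related to $X_f$ for every $\varphi:J\to J'$.
\end{definition}

Related vector fields have related brackets, so $\fn(I)$ is a Lie algebra. It is covariant in $I$, by $(\psi_*X)_f=X_{f\psi}$. We write $(X_f)_{ab}\in T_{g_{ab}}\G$ for the components of $X_f$.

For $X\in\fn([k])$, let $c_X:\G^{(k+1)}\to T\G$ be the $(*,0)$-component of $X_f$, where $f$ is the inclusion $[k]\to\{*\}\sqcup[k]$. Conversely, for $c\in\Cd^k(\G)$ with $k\geq0$, and for $f:[k]\to J$, put
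\[
c(a|f)=c(g_{af(0)},g_{f(0)f(1)},\dots,g_{f(k-1)f(k)}),\qquad (X^c_f)_{ab}=T\mbar\big(c(a|f),c(b|f)\big).
\]
The vectors $c(a|f)$, $a\in J$, have the same image under $T\s$. So $X^c_f$ is a vector field on $\G_J$, and clearly $X^c\in\fn([k])$.

\begin{lemma}\label{lem:n}
\leavevmode
\begin{enumerate}
\item The maps $c\mapsto X^c$ and $X\mapsto c_X$ are inverse bijections between the $k$-cochains satisfying \emph{(N1)} and $\fn([k])$.
\item For all $c\in\Cd^k(\G)$, $k\geq0$, we have $X^{\delta c}=-\check\delta X^c$.
\item The kernel of $c\mapsto X^c$ is an acyclic subcomplex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X\in\fn([k])$. Relatedness for the inclusion $[k]\to\{*\}\sqcup[k]$ shows that $T\s\circ c_X$ is independent of $g_{*0}$. Relatedness for the extension of $f$ by $*\mapsto a$ gives $(X_f)_{af(0)}=c_X(a|f)$. Taking $a=f(0)$ yields (N1). A vector tangent to $\G_J$ is determined by its $(a,f(0))$-components, so $X=X^{c_X}$. Conversely, (N1) implies $(X^c_f)_{af(0)}=c(a|f)$.

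(2) The first term of \eqref{eq:delta} is $-c_Y$ with $Y=d^0_*X^c$. The other terms are $-(-1)^ic(*|d^i)$ for $1\leq i\leq k+1$. The cochain $c(*|d^i)$ has associated family $d^i_*X^c$, because $d^i(0)=0$.

(3) We have $X^c=0$ exactly when $c(g_0,\dots,g_k)=TL_{g_0}w(g_1,\dots,g_k)$, with $w$ valued in $\ker T\mathsf t$ along the units. In terms of vertices, $\delta w(0,\dots,k+1)=\sum_{i\geq1}(-1)^{i-1}w(0,\dots,\hat\imath,\dots,k+1)$. A contracting homotopy takes $w$ to $w(0,0,1,\dots,k-1)$ for $k\geq1$, and to zero for $k=0$.
\end{proof}

An alternating $X\in\fn([k])$ has $X_f=0$ for non-injective $f$, so $c_X$ is normalized. We identify such an $X$ with $(-1)^kc_X$ and obtain a subcomplex
\[
K(\G)=\Gamma(A)\oplus\Ca(\fn)\subset\Cn(\G).
\]
Define $\Pi:\Cd(\G)\to K(\G)$ as the identity on $\Gamma(A)$, and by $\Pi c=(-1)^k\Alt X^c$ in degree $k\geq0$. By Lemma \ref{lem:n}, it is a cochain projection with acyclic kernel.

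To deal with degree $-1$, we enlarge $\fn$.

\begin{definition}
Let $\fg(I)$ be the space of families $X_f\in\Lambda_J\otimes\X(\G_J)$, indexed by the maps $f:I\to J$, such that $X_{\varphi f}$ is $\varphi^*$-related to $(\varphi_*\otimes1)X_f$ for every $\varphi:J\to J'$.
\end{definition}

With the bracket of vector fields and the differential $\partial$, this is a DGLA over $\Lambda_I$, covariant in $I$. It contains $\fn(I)$.

Let $\fa(I)$ be the space of sections of $x_*^*A$ over $\G_{\{*\}\sqcup I}$. For $u\in\fa(I)$ and $f:I\to J$, we write $u(a|f)\in A_{x_a}$ as above. The formula
\[
(\hat u_f)_{ab}=\eta_a\,\overrightarrow{u(a|f)}+\eta_b\,\overleftarrow{u(b|f)}
\]
is the infinitesimal form of $g_{ab}\mapsto\gamma_ag_{ab}\gamma_b^{-1}$. It defines an element $\hat u\in\fg(I)$ of degree $-1$, with $\partial\hat u\in\fn(I)$. Thus
\[
\fc(I)=\{\hat u:u\in\fa(I)\}\oplus\fn(I)
\]
is a two-term subcomplex of $\fg(I)$. We regard $\alpha\in\Gamma(A)$ as the element $\alpha(x_*)$ of $\fa([0])$. Then $\partial\hat\alpha=X^{\delta\alpha}$.

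\begin{lemma}\label{lem:g}
Multiplication is an isomorphism of complexes $\Lambda_I\otimes\fc(I)\cong\fg(I)$.
\end{lemma}

\begin{proof}
Take $I=[k]$. As in Lemma \ref{lem:n}, an element $X\in\fg(I)$ is determined by $c_X$, which now has coefficients in $\Lambda_{\{*\}\sqcup I}$. The projection $T\s\circ c_X$ involves neither $g_{*0}$ nor $\eta_*$. So the coefficient of $\eta_*$ in $c_X$ is tangent to the source fibers. It can be written uniquely as $\sum_\lambda\lambda\overrightarrow{u_\lambda}$, where $\lambda$ runs over the monomials of $\Lambda_I$ and $u_\lambda\in\fa(I)$.

After subtracting the corresponding combination of the $\lambda\hat u_\lambda$, we have $c_X=\sum_\lambda\lambda c_\lambda$. Each $c_\lambda$ is a deformation cochain, and relatedness for the collapse $*\mapsto0$ shows that it satisfies (N1). Hence $X=\sum_\lambda\lambda X^{c_\lambda}$, and all coefficients are uniquely determined.
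\end{proof}

\subsection{A DGLA model}

The subcomplex $\fc(I)$ is not closed under the bracket. We show that $\TW(\fc)$ is nevertheless a DGLA.

Let $U$ be the complex with basis $\mu,\nu$ of degrees $0,1$, and $d\mu=\nu$. For a functor $F$ from finite sets to complexes, put
\[
B(F)=\bigoplus_{n\geq1}\big(U^{\otimes n}\otimes F(\{1,\dots,n\})\big)_{S_n}.
\]
Adding a point to $\{1,\dots,n\}$, together with a tensor factor, makes $B(F)$ a DG-module over the graded symmetric algebra $S(U)$. Put $\mu(j)=t_j$ and $\nu(j)=dt_j$, and associate with $w_1\otimes\dots\otimes w_n\otimes x$ the family of forms
\begin{equation}\label{eq:realize}
\sum_{f:\{1,\dots,n\}\to J}w_1(f(1))\cdots w_n(f(n))\otimes f_*x .
\end{equation}

\begin{lemma}\label{lem:B}
Formula \eqref{eq:realize} induces an isomorphism of complexes $B(F)/(\mu-1,\nu)B(F)\cong\TW(F)$.
\end{lemma}

\begin{proof}
The homogeneous polynomial forms of weight $n$ on $\R^J$ are the $S_n$-invariants of $U^{\otimes n}\otimes\R^{J^n}$. By the Yoneda lemma, \eqref{eq:realize} therefore identifies the $n$-th summand of $B(F)$ with the families of such forms satisfying \eqref{eq:TW}. Under this identification, $\mu$ and $\nu$ act as $\sum t_j$ and $\sum dt_j$.

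Let $\iota$ be contraction with the Euler vector field, and put
\[
N\omega=\iota(\nu\omega)=\mu\omega-\nu\,\iota\omega .
\]
Then $N\omega$ is killed by $\iota$, and it has the same restriction to $\Delta^J$ as $\omega$. A homogeneous form killed by $\iota$ is determined by its restriction to $\Delta^J$.

It follows that a form on $\Delta^J$ of weight at most $r$ has a unique homogeneous extension of weight $r+1$ killed by $\iota$. To find it, take any extension of weight at most $r$, homogenize it with powers of $\mu$, and apply $N$. By uniqueness, these extensions preserve \eqref{eq:TW}. This proves surjectivity.

Suppose now that $b\in B(F)$ restricts to zero on all simplices. Modulo $\mu-1$, we may assume that it is homogeneous. Then $Nb=0$, while $Nb\equiv b$ modulo $(\mu-1,\nu)$. This proves injectivity.
\end{proof}

Let $\det(I)$ be the line spanned by the product of anticommuting symbols $\varepsilon_i$, $i\in I$, of degree $1$. Putting $\mu=\eta\varepsilon$ and $\nu=\varepsilon$ identifies $U^{\otimes I}$ with $\det(I)\otimes\Lambda_I$, compatibly with differentials, bijections and disjoint unions. By Lemma \ref{lem:g},
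\[
B(\fc)=\bigoplus_{n\geq1}\big(\det(\{1,\dots,n\})\otimes\fg(\{1,\dots,n\})\big)_{S_n}.
\]
For $e\otimes X\in\det(I)\otimes\fg(I)$ and $e'\otimes X'\in\det(I')\otimes\fg(I')$, define
\begin{equation}\label{eq:bracket}
[e\otimes X,e'\otimes X']=(-1)^{|X||e'|}\,ee'\otimes[X,X'],
\end{equation}
where $X$ and $X'$ are first pushed forward to $\fg(I\sqcup I')$.

\begin{proposition}\label{prop:DGLA}
Formula \eqref{eq:bracket} makes $\LL(\G):=\TW(\fc)$ a DGLA. It contains $\TW(\fn)$ as a sub-DGLA, with the bracket induced by those of the $\Omega_J\otimes\fn(J)$.
\end{proposition}

\begin{proof}
Skew-symmetry, the Leibniz rule and the Jacobi identity on $B(\fc)$ follow from the same identities in $\fg(I\sqcup I')$ and $\fg(I\sqcup I'\sqcup I'')$, because we have taken coinvariants. The brackets of $\fg$ are $\Lambda$-bilinear, so \eqref{eq:bracket} is $S(U)$-bilinear. Hence $(\mu-1,\nu)B(\fc)$ is a DG-ideal, and Lemma \ref{lem:B} applies. The last statement follows from \eqref{eq:realize}, since a map $I\sqcup I'\to J$ is a pair of maps $I\to J$, $I'\to J$.
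\end{proof}

\subsection{The $L_\infty$-structure}\label{sec:Linf}

Lemma \ref{lem:Dupont} contracts $\LL(\G)$ onto $\Ca(\fc)$, which contains $K(\G)$ as a subcomplex. We write $D$ for the total differentials. Define $H$ on $\Ca(\fc)$ to be zero on $\Ca(\fn)$ and on $\fa([0])$, and put
\[
(Hu)(*|0,\dots,k-1)=u(*|*,0,\dots,k-1)\qquad\text{for }u\in\Ca^k(\fa),\ k\geq1 .
\]
Then $(\check\delta H+H\check\delta)u$ equals $u$ for $k\geq1$, and $u-u(*|*)$ for $k=0$. Therefore $q=1-DH-HD$ is a cochain projection of $\Ca(\fc)$ onto $K(\G)$. The maps
\begin{equation}\label{eq:contr}
i=\Wh|_{K(\G)},\qquad p=q\circ{\textstyle\int},\qquad\Sigma=\Theta+\Wh\circ H\circ{\textstyle\int}
\end{equation}
satisfy $pi=1$ and $1-ip=D\Sigma+\Sigma D$. Homotopy transfer now gives brackets $\ell_n$ on $K(\G)$. We extend them to $\Cd(\G)$ by
\[
\ell_1=\delta,\qquad\ell_n(c_1,\dots,c_n)=\ell_n(\Pi c_1,\dots,\Pi c_n)\quad(n\geq2).
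\]

\begin{theorem}[The deformation $L_\infty$-algebra]\label{thm:main}
The brackets $\ell_n$ make $\Cd(\G)$ an $L_\infty$-algebra, quasi-isomorphic to the DGLA $\LL(\G)$. Moreover:
\begin{enumerate}
\item $\Cn(\G)$ is a subalgebra, and on $\Cn^0(\G)$ the bracket $\ell_2$ is the Lie bracket of vector fields;
\item \emph{(naturality)} if $\Phi:\HH\to\G$ is a morphism of Lie groupoids and $c_j'$ is $\Phi$-related to $c_j$ for every $j$, then $\ell_n(c_1',\dots,c_n')$ is $\Phi$-related to $\ell_n(c_1,\dots,c_n)$;
\item for every VB-groupoid $\W$, the complexes $\Cl(\W)$ and $\Cnl(\W)$ are subalgebras of $\Cd(\W)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By construction, $\Cd(\G)$ is the product of the $L_\infty$-algebra $K(\G)$ and the acyclic abelian $L_\infty$-algebra $\ker\Pi$. This gives the first statement.

(1) The brackets of arity at least two take values in $K(\G)\subset\Cn(\G)$. On $\Cn^0(\G)=\fn([0])$, integration is evaluation on the $0$-simplex. So $\ell_2$ is the bracket of $\fn([0])$, which is that of $\X(\G)$.

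(2) Repeat the construction with pairs of $\Phi$-related objects for $\HH$ and $\G$. Related pairs form a sub-DGLA of $\fg_\HH(I)\times\fg_\G(I)$. The maps $c\mapsto X^c$, $u\mapsto\hat u$ and $H$ preserve relatedness, and so does the decomposition in the proof of Lemma \ref{lem:g}. Lemmas \ref{lem:Dupont} and \ref{lem:B} hold for any functor. We obtain a DGLA of pairs with a contraction, and its two projections commute with the brackets and with the maps \eqref{eq:contr}. They therefore commute with the transferred brackets.

(3) A cochain is linear exactly when it is $h_\lambda$-related to itself for all $\lambda>0$. Now apply (2).
\end{proof}

On $\TW(\fn)$ we have $\Sigma=\Theta$ and $p=\int$. So the brackets on $\Ca(\fn)$ are the restrictions of those of Theorem \ref{thm:FMM}, applied to $\mathfrak h^k=\fn([k])$.

\subsection{Deformations}

For a manifold $N$, let $N_R$ denote $N$ with the algebra of functions $C^\infty(N)\otimes R$. Maps between such objects are given by morphisms of $R$-algebras. The automorphisms of $N_R$ reducing to the identity form the group $\exp(\X(N)\otimes\fm)$.

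\begin{definition}
A \emph{formal deformation} of $\G$ over $R$ is a groupoid structure on $\G_R\rightrightarrows M_R$ that reduces to the given one modulo $\fm$. Isomorphisms are required to reduce to the identity. A deformation is \emph{normalized} if its source and unit are undeformed. For a VB-groupoid, we require all maps to commute with the homotheties $h_\lambda$, $\lambda>0$.
\end{definition}

Every deformation is isomorphic to a normalized one. Indeed, suppose that source and unit are undeformed modulo $\fm^r$. Their variations $\dot\s$ and $\dot1$ at the next order satisfy $T\s(\dot1)+\dot\s|_M=0$. They are removed by a vector field $Z$ on $\G$ with $T\s(Z)=-\dot\s$ and $Z|_M=\dot1$, which exists because $\s$ is a submersion. For a VB-groupoid, we replace $Z$ by its linear part.

\begin{theorem}[Maurer--Cartan elements]\label{thm:MC}
The Maurer--Cartan elements $c$ of $\Cn(\G)\otimes\fm$ are in bijection with the normalized formal deformations of $\G$ over $R$. The deformed division map $\mbar_c$ is given by
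\begin{equation}\label{eq:mc}
F\big(\mbar_c(gh,h)\big)=\big(e^{X^c}(F\circ\mathrm{pr}_1)\big)(g,h),\qquad F\in C^\infty(\G),
\end{equation}
where $X^c(g,h)=\big(c(g,h),T\mathsf i\,c(h^{-1},h)\big)$ is a vector field on $\G^{(2)}$. Two Maurer--Cartan elements are equivalent if and only if the deformations are isomorphic. The same holds for $\Cnl(\W)$ and formal deformations of a VB-groupoid $\W$.
\end{theorem}

To first order, \eqref{eq:mc} says that $c$ is the deformation cocycle of \cite{CMS}.

\begin{proof}
A cocycle $x\in\fn([1])$ has $x_{00}=0$ and $x_{10}=-x_{01}$, so it is alternating. Hence $\Cn(\G)\cap\ker\Pi$ has no non-zero $1$-cocycles, and it vanishes in lower degrees. We may therefore replace $\Cn(\G)$ by $K(\G)$. Maurer--Cartan elements and their equivalences involve only non-negative degrees, so we may further replace it by $\Ca(\fn)$.

Solutions of $e^{x_{01}}e^{x_{12}}=e^{x_{02}}$ are also automatically alternating, and $\Ca^0(\fn)=C^0(\fn)$. By Theorem \ref{thm:FMM}, it remains to identify these solutions with normalized deformations.

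Take a normalized deformation, and let $\mathcal O_J$ be the algebra of functions on the deformed $\G_J$. For $j\in J$, the arrows $g_{aj}$ identify the latter with a fibered power of the undeformed source map. This gives an isomorphism
\[
\tau_j:\mathcal O_J\to C^\infty(\G_J)\otimes R .
\]
It is natural for maps of pointed sets, because these involve only projections, diagonals, the source and the unit. Hence the automorphisms $\tau_{f(0)}\tau_{f(1)}^{-1}$, for $f:[1]\to J$, are natural in $J$. Their logarithms form an element $x\in\fn([1])\otimes\fm$, and $e^{x_{01}}e^{x_{12}}=e^{x_{02}}$.

Conversely, let $x$ be a solution. Define $\mathcal O_J$ as the algebra of tuples $(F_j)_{j\in J}$ in $C^\infty(\G_J)\otimes R$ with $F_i=e^{x_{ij}}F_j$. It is functorial in $J$, and the projections $\tau_j$ are isomorphisms. They exhibit each $\mathcal O_J$ as the algebra of functions on a fibered power of the source map, so we have the nerve of a groupoid. Identify its arrows with $\G_R$ by means of $\tau$ at the source vertex. Then its source and unit are undeformed. The two constructions are mutually inverse.

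An isomorphism of normalized deformations is an automorphism of $\G_R$ compatible with source and unit, that is, an element $e^a$ with $a\in\fn([0])\otimes\fm$. It replaces $\tau_j$ by $e^{a_j}\tau_j$. This is the equivalence relation of Theorem \ref{thm:FMM}.

For $J=\{*,0,1\}$, the deformed function $F(g_{*0})$ has $\tau_0$-component $F\circ\mathrm{pr}_1$, and its $\tau_1$-component is the left side of \eqref{eq:mc}. Since $x=-X^c$, we have $\tau_1=e^{X^c}\tau_0$, which gives \eqref{eq:mc}.

For a VB-groupoid, run the same argument with the $h_\lambda$-invariant part of $\fn$.
\end{proof}

\subsection{The van Est map}

We first differentiate the elements of $\fg(I)$.

\begin{lemma}\label{lem:flat}
For $X\in\fg(I)$ there is a unique $X^\flat\in\Lambda_I\otimes\Cd(A)$ such that
\begin{equation}\label{eq:flat}
(f_*X^\flat)\circ\ev_J=\ev_J\circ X_f\qquad\text{for all }f:I\to J .
\end{equation}
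The map $X\mapsto X^\flat$ is a $\Lambda_I$-linear morphism of DGLAs, natural in $I$.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{eq:ev}, because the elements $F|_M$ and $d_1F$ generate $C(A)$.

For existence, let $X$ be homogeneous. For $F\in C^\infty(\G_J)$, put $y_J(F)=\ev_{I\sqcup J}(X_fF)$, where $f:I\to I\sqcup J$ is the inclusion. Then $y_J$ is a derivation along $\ev_J$, natural in $J$. Let $\epsilon$ be a square-zero parameter of degree $-|X|$. The algebra maps $\ev_J+\epsilon y_J$ form a morphism $\Pair(S)\to\G$ with parameters in $\Lambda_I\otimes C(A)[\epsilon]$. By the universal property of $A[1]$, they equal $(1+\epsilon X^\flat)\circ\ev_J$ for a derivation $X^\flat:C(A)\to\Lambda_I\otimes C(A)$. For arbitrary $f:I\to J$, pushing this identity forward along $(f,\mathrm{id}):I\sqcup J\to J$ gives \eqref{eq:flat}.

The remaining properties follow from uniqueness and from $(\partial+d_A)\circ\ev_J=\ev_J\circ\partial$.
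\end{proof}

In particular, for $X\in\fg([k])$ and $F\in C^\infty(\G)$,
\begin{equation}\label{eq:flat0}
X^\flat\big(F|_M-\eta_*d_1F\big)=\ev_{\{*\}\sqcup[k]}(c_XF)\qquad\text{at }\eta_0=0 .
\end{equation}
This determines $X^\flat|_{\eta_0=0}$.

Consider the augmentation $U\to\R$ given by $\mu\mapsto1$, $\nu\mapsto0$, and the composite
\[
\det(I)\otimes\fg(I)\xrightarrow{\ \flat\ }\det(I)\otimes\Lambda_I\otimes\Cd(A)=U^{\otimes I}\otimes\Cd(A)\longrightarrow\Cd(A).
\]
The augmentation is a cochain map, and its tensor powers are multiplicative for disjoint unions. So the composite defines a morphism of DGLAs $B(\fc)\to\Cd(A)$ that kills $(\mu-1,\nu)B(\fc)$. We obtain a morphism of DGLAs
\[
\V:\LL(\G)\longrightarrow\Cd(A).
\]
For $x\in\Ca^k(\fc)$, the element $\Wh(x)$ is the class of $\mu\otimes\nu^{\otimes k}\otimes x$. Hence
\begin{equation}\label{eq:coef}
\V(\Wh x)=\pm\big(\text{coefficient of }\eta_1\cdots\eta_k\text{ in }x^\flat|_{\eta_0=0}\big).
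\end{equation}

\begin{lemma}\label{lem:kill}
We have $\V\circ\Sigma=0$.
\end{lemma}

\begin{proof}
Let $F(I)=\Lambda_I\otimes\Cd(A)$. By $\Lambda_I$-linearity, $\V$ factors through the map $\TW(\fc)\to\TW(F)$ induced by $\flat$, and this map commutes with $\Theta$. Put $\sigma=\sum t_j\eta_j$ and $\tau=\sum dt_j\,\eta_j$. By Lemma \ref{lem:B}, $\TW(F)$ is spanned by the elements $\tau^k\otimes Y$ and $\sigma\tau^k\otimes Y$, with $Y\in\Cd(A)$. Now $\sigma\tau^k=\pm\Wh(\eta_0\cdots\eta_k)$, its de Rham differential is $\tau^{k+1}$, and $1=\Wh(1)$. So $\Wh$ is surjective for $F$, and $\Theta$ vanishes on $\TW(F)$. Thus $\V\circ\Theta=0$.

Next let $u=Hu'\in\Ca^k(\fa)$. Since $u'$ is alternating, $u$ vanishes where $g_{*0}$ is a unit. For $X=\hat u$, the right side of \eqref{eq:flat0} is $\eta_*$ times $\ev(\overrightarrow uF)$ at $\eta_*=\eta_0=0$, so it vanishes. By \eqref{eq:coef}, $\V\circ\Wh\circ H=0$.
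\end{proof}

\begin{proposition}\label{prop:isVE}
On normalized cochains, $\V\circ i\circ\Pi$ is the van Est map \eqref{eq:VE}, for a choice of sign depending only on the degree.
\end{proposition}

\begin{proof}
For $\alpha\in\Gamma(A)$, Formula \eqref{eq:flat0} gives $\hat\alpha^\flat|_{\eta_0=0}=\iota_\alpha$.

Let $c\in\Cn^k(\G)$ with $k\geq0$, and put $X=X^c$ and $\zeta=(\eta_1-\eta_0)\cdots(\eta_k-\eta_{k-1})$. By (N2) and naturality, $X^\flat$ vanishes when $\eta_j=\eta_{j-1}$. Hence
\begin{equation}\label{eq:zeta}
X^\flat=\zeta\,(Y+\eta_0Y'),\qquad Y\in\Cd^k(A),\quad Y'\in\Cd^{k+1}(A).
\end{equation}
Both $\zeta$ and $\zeta\eta_0$ are alternating under $S_{k+1}$, so $(\Alt X)^\flat=X^\flat$. By \eqref{eq:coef}, $\V i\Pi(c)=\pm Y$.

To compute $Y$, fix $g_0$ with source $x$, and use the variables $y_j=g_{j0}\in\s^{-1}(x)$, with $y_0=1_x$. By (N2), the Taylor expansion of $c$ at $y_1=\dots=y_k=1_x$ begins with $\beta(y_1-y_0,\dots,y_k-y_{k-1})$. Here $\beta$ is a multilinear form on $A_x$ with values in $T_{g_0}\G$, and $R_{\alpha_1}\cdots R_{\alpha_k}c=\pm\beta(\alpha_1,\dots,\alpha_k)$. Let $Z$ be the antisymmetrized sum of $\beta$. It is a vector field on $\G$ with coefficients in $\s^*\wedge^kA^*$.

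Substituting $y_j=1_x-\eta_j\xi$ turns $c$ into $\pm\eta_1\cdots\eta_kZ$. So \eqref{eq:flat0} gives, with a common sign,
\[
Y(F|_M)=\pm(ZF)|_M,\qquad(Yd_1F)(\alpha_0,\dots,\alpha_k)=\pm\sum_{j}(-1)^{k-j}\,\overrightarrow{\alpha_j}(Z_jF)|_M,
\]
where $Z_j=Z(\alpha_0,\dots,\widehat{\alpha_j},\dots,\alpha_k)$. By \eqref{eq:dict}, the multiderivation corresponding to $Y$ is
\[
\pm\sum_j(-1)^{k-j}\,[Z_j,\overrightarrow{\alpha_j}]|_M .
\]
This is \eqref{eq:VE}.
\end{proof}

From now on we put $\VE=\V\circ i\circ\Pi$, which is defined on all of $\Cd(\G)$. A manifold is \emph{homologically $k$-connected} if it is connected and its de Rham cohomology vanishes in degrees $1,\dots,k$.

\begin{theorem}[van Est]\label{thm:VE}
\leavevmode
\begin{enumerate}
\item For every Lie groupoid, $\VE:\Cd(\G)\to\Cd(A)$ is a strict $L_\infty$-morphism. That is, it is a cochain map and
\[
\VE\ell_2(c_1,c_2)=[\VE c_1,\VE c_2],\qquad\VE\ell_n(c_1,\dots,c_n)=0\quad(n\geq3).
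\]
\item If the source fibers of $\G$ are homologically $k$-connected, then $\VE$ is bijective on $H^p$ for $p<k$ and injective on $H^k$.
\item If $\W$ is a VB-groupoid over $\G$, then \emph{(1)} holds for $\VE:\Cl(\W)\to\Cl(W)$, and so does \emph{(2)}, under the same hypothesis on $\G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem:kill}, $\V ip=\V$. So $\VE\ell_n$ is obtained by applying $\V$ to the root bracket of each tree. For $n=2$ this gives $[\VE c_1,\VE c_2]$. For $n\geq3$, one entry of the root bracket lies in the image of $\Sigma$. Since $\V$ preserves brackets and $\V\Sigma=0$, every tree contributes zero.

(2) We reduce to Crainic's theorem \cite[Theorem 4]{Cr}. It states that, for homologically $k$-connected source fibers, the van Est map of real-valued cochains is bijective on $H^p$ for $p\leq k$ and injective on $H^{k+1}$. It applies to $T^*\G$, whose source fibers are affine bundles over those of $\G$. The projections onto fiberwise linear cochains commute with the van Est map \cite[\S2.4]{CD}. So the same conclusion holds for
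\[
\VE_{T^*\G}:\widehat C_{\mathrm{lin}}(T^*\G)\to C_{\mathrm{lin}}(\tilde A),
\]
where $\tilde A$ is the Lie algebroid of $T^*\G$. By (B), it suffices to identify $\VE_{T^*\G}\circ\phi$ with $\VE$.

A point of $\tilde A[1]$ is a morphism $\theta:\Pair(S)\to T^*\G$, and a tangent vector to $A[1]$ is a morphism $v:\Pair(S)\to T\G$. The pairing of $T^*\G$ with $T\G$ is a groupoid morphism to $\R$. So if $\theta$ and $v$ cover the same morphism to $\G$, then
\[
\langle\theta_{ab},v_{ab}\rangle=(\eta_a-\eta_b)\langle\theta,v\rangle
\]
for a scalar $\langle\theta,v\rangle$. This is the non-degenerate pairing that gives the standard isomorphism $\tilde A\cong T^*A$ \cite[\S11.3]{Ma}. It is invariant under translations of $S$. Hence $Y\mapsto\langle-,Y\rangle$ is, up to signs, an isomorphism of complexes $\Cd(A)\cong C_{\mathrm{lin}}(\tilde A)[1]$.

Let $c\in\Cn^p(\G)$ with $p\geq0$. By \eqref{eq:flat} and \eqref{eq:zeta},
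\[
\ev(\phi(c))|_{\eta_0=0}=\pm\eta_*\eta_1\cdots\eta_p\,\langle-,Y\rangle,\qquad Y=\pm\VE(c).
\]
On the other hand, the Taylor expansion used in Proposition \ref{prop:isVE} shows that the left side equals $\pm\eta_*\eta_1\cdots\eta_p\VE_{T^*\G}(\phi(c))$. So the two maps agree up to signs. In degree $-1$, both are the identity of $\Gamma(A)$.

(3) Apply (1) and (2) to the Lie groupoid $\W$, whose source fibers are homotopy equivalent to those of $\G$. By (A), the linear van Est map is a direct summand of the van Est map of $\W$.
\end{proof}

\subsection{Morita invariance}

\begin{theorem}\label{thm:Morita}
If $\G_1$ and $\G_2$ are Morita equivalent Lie groupoids, then $\Cd(\G_1)$ and $\Cd(\G_2)$ are connected by a zigzag of strict $L_\infty$-quasi-isomorphisms. The same holds for the linear deformation complexes of Morita equivalent VB-groupoids. In particular, the graded Lie algebra of (linear) deformation cohomology and the set of isomorphism classes of formal deformations over $R$ are Morita invariants.
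\end{theorem}

\begin{proof}
Let $\Psi:\G_1\to\G_2$ be a Morita map over $f:M_1\to M_2$, and put $P=\{(g,x)\in\G_2\times M_1:\s(g)=f(x)\}$. The maps $(g,x)\mapsto x$ and $(g,x)\mapsto\mathsf t(g)$ are surjective submersions, and the pull-backs of $\G_1$ and $\G_2$ to $P$ are isomorphic. So it suffices to treat the projection
\[
\Phi:\HH=P\times_M\G\times_MP\longrightarrow\G
\]
associated with a surjective submersion $\pi:P\to M$. For a VB-Morita map, this reduction takes place within VB-groupoids.

Let $C(\Phi)\subset\Cd(\HH)\times\Cd(\G)$ be the complex of $\Phi$-related pairs. By Theorem \ref{thm:main}(2) it is an $L_\infty$-subalgebra, so its two projections are strict morphisms. As a complex, it is the fibered product of $\Phi_*$ and $\Phi^*$, which are quasi-isomorphisms by (C).

The map $\Phi_*$ is surjective. Indeed, choose a splitting $\sigma:\pi^*TM\to TP$ of $T\pi$. Then $c$ lifts to $(\sigma T\mathsf t\,c,\,c,\,\sigma T\s\,c)$, and $\alpha\in\Gamma(\pi^*A)$ lifts to $(\sigma T\mathsf t\,\alpha,\alpha)$. Hence $C(\Phi)\to\Cd(\G)$ is surjective with acyclic kernel $\ker\Phi_*$. It is therefore a quasi-isomorphism, and by (C) so is the other projection.

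In the linear case, $\pi$ is a fiberwise surjective vector bundle map over a submersion $\pi_0$. Choose a complement to its kernel, a linear connection on the kernel, and a splitting of $T\pi_0$. These give a splitting $\sigma$ invariant under the homotheties, and the argument applies to linear cochains.

The last statement follows from Theorem \ref{thm:MC}, since quasi-isomorphisms induce bijections on equivalence classes of Maurer--Cartan elements.
\end{proof}

\section{Examples and applications}\label{sec:examples}

In Subsection \ref{sec:int} we compare deformations of groupoids and algebroids. In Subsection \ref{sec:spheres} we test the connectivity hypotheses, and in Subsection \ref{sec:nogo} we prove that the higher brackets are necessary.

\subsection{Lie groups and integration of formal deformations}\label{sec:int}

For a Lie group $G$, the complex $\Cd(G)$ is the shifted complex of smooth cochains with values in the adjoint representation \cite{CMS}. So $H^{\bullet+1}(G,\mathrm{Ad})$ is a graded Lie algebra, and the van Est map is a homomorphism to Lie algebra cohomology with the Nijenhuis--Richardson bracket. For $G=\R^n$ it is an isomorphism onto $\wedge^{\bullet+1}(\R^n)^*\otimes\R^n$, so the bracket is non-trivial in general.

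A morphism of $L_\infty$-algebras that is surjective on $H^0$, bijective on $H^1$ and injective on $H^2$ induces a bijection on equivalence classes of Maurer--Cartan elements over every $R$ \cite{GM,Man}. Theorems \ref{thm:MC} and \ref{thm:VE} therefore give the following.

\begin{corollary}\label{cor:int}
Suppose that the source fibers of $\G$ are homologically $2$-connected. Then $\VE$ induces a bijection between the isomorphism classes of formal deformations of $\G$ over $R$ and the gauge classes of formal deformations of $A$ over $R$. The same holds for any VB-groupoid over $\G$ and its VB-algebroid.
\end{corollary}

\subsection{Transitive groupoids over spheres}\label{sec:spheres}

Let $k\geq1$, and let $\G$ be the product of $\Pair(S^{k+1})$ and the additive group $\R$. Its source fibers are $k$-connected. It is Morita equivalent to the group $\R$, so $\Hd^k(\G)=0$.

On the other hand, $C(A)=\Omega(S^{k+1})\otimes\wedge[\xi]$ with $d_A\xi=0$. Let $\omega$ be a volume form. The derivation $\omega\,\partial/\partial\xi$ is a cocycle of degree $k$. It is not exact, because $Y\mapsto Y(\xi)|_{\xi=0}$ is a cochain map to $\Omega(S^{k+1})[1]$ that takes it to $\omega$. So $\VE$ is not surjective on $H^k$.

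For $k=1$, this shows that simple connectedness of the source fibers is not enough in Corollary \ref{cor:int}. The example also applies to VB-groupoids, by taking the zero vector bundle over $\G$.

\subsection{Higher brackets are unavoidable}\label{sec:nogo}

Bernoulli numbers are known to occur in universal representations of Lie algebras \cite{Pe}, in the $L_\infty$-structure of a mapping cone \cite{FM}, and in the Lie model of an interval \cite{LS}. Here they are forced on us by naturality.

\begin{theorem}\label{thm:nogo}
Suppose that every Lie groupoid is assigned an $L_\infty$-structure on $\Cd(\G)$, or on $\Cn(\G)$, with $\ell_1=\delta$. Assume that the assignment is natural in the sense of Theorem \ref{thm:main}(2), and that $\ell_2$ is the Lie bracket on $\Cd^0(M\rightrightarrows M)=\X(M)$ for unit groupoids. Then, for the product $\G$ of the unit groupoid $\R\rightrightarrows\R$ and $\Pair(\{0,1\})$, we have $\ell_n\neq0$ for every odd $n$. In particular, no such assignment consists of DGLAs.
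\end{theorem}

\begin{proof}
For this groupoid, $\Cd^k(\G)=\X(\R)\otimes\R^{\{0,1\}^{k+1}}$ for $k\geq0$, and $\delta$ acts on the second factor. We omit tensor signs. Let $\chi$ be the indicator function of the vertex $0$, and let $v=\delta\chi$. Then $v$ spans the $1$-cocycles of the second factor, and $v(0,0)=v(1,1)=0$. With $y$ the coordinate on $\R$, put $D=y\partial_y$, $T=\partial_y$ and $\fb=\langle D,T\rangle$. We draw three consequences of naturality.

(a) Consider a bracket whose entries have vector field factor $D$ or $T$, with $r$ of these equal to $T$. By invariance under the dilations of $\R$, the vector field factor of the result is a multiple of $D$ if $r=0$, a multiple of $T$ if $r=1$, and zero if $r\geq2$.

(b) A bracket of arity at least two vanishes if all its entries have the same vector field factor $x=tD+uT$. For $x=T$ this follows from (a). For $t\neq0$, the map $y\mapsto e^{ty}-u/t$ relates $T$ to $x$, so the bracket vanishes on a half-line. By (a) it is affine in $y$, so it is zero. The identity is polynomial in $t$ and $u$, hence it also holds when they are formal variables.

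(c) For $a,a'\in\fb$, the bracket $\ell_{n+2}(xv,\dots,xv,a\chi,a'\chi)$ equals $[a,a']\chi$ for $n=0$ and vanishes for $n\geq1$. This follows by restricting along the two inclusions of the unit groupoid $\R$ in $\G$, under which $xv$ is related to zero.

Now work over $\R[[t,u]]$. By (b), $xv$ is a Maurer--Cartan element, so
\[
d_x=\sum_{n\geq0}\frac1{n!}\,\ell_{n+1}(xv,\dots,xv,-)
\]
squares to zero. Differentiating the Maurer--Cartan equation in $t$ and $u$ shows that $d_x$ kills $\fb v$. On $1$-cochains with vector field factor in $\fb$, the kernel of $d_x$ is exactly $\fb v[[t,u]]$, because $\delta$ is injective on a complement of $\fb v$.

Therefore $Y_a=d_x(a\chi)$ lies in $\fb v[[t,u]]$ for $a\in\fb$. We read it as a formal vector field on the $(t,u)$-plane, with $Dv=\partial_t$ and $Tv=\partial_u$. By (a), and by the identity $tY_D+uY_T=xv$ that follows from (b),
\[
Y_T=f(t)\,\partial_u,\qquad Y_D=\partial_t+g(t)\,u\,\partial_u,\qquad tg+f=1 .
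\]

The operator $d_x$ is a derivation of the twisted binary bracket $\ell_2^x$. Moreover, $\ell_2^x(z,a\chi)$ is the derivative of $Y_a$ in the direction $z\in\fb v$. Together with (c), this gives $Y_{[D,T]}=[Y_D,Y_T]$. Since $[D,T]=-T$, we get $f'-gf=-f$, that is,
\[
tf'=f-f^2-tf,\qquad f(0)=1 .
\]
This equation determines the coefficients of $f$ recursively, and $f=t/(e^t-1)$ is a solution. Hence
\[
\ell_{n+1}(Dv,\dots,Dv,T\chi)=B_n\,Tv,
\]
where $B_n$ is the $n$-th Bernoulli number. Since $B_n\neq0$ for every even $n$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} C. Arias Abad and F. Sch\"atz, \emph{Deformations of Lie brackets and representations up to homotopy}, Indag. Math. 22 (2011), 27--54.

\bibitem{BL} D. Berwick-Evans and E. Lerman, \emph{Lie 2-algebras of vector fields}, Pacific J. Math. 309 (2020), 1--34.

\bibitem{BCdH} H. Bursztyn, A. Cabrera and M. del Hoyo, \emph{Vector bundles over Lie groupoids and algebroids}, Adv. Math. 290 (2016), 163--207.

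\bibitem{CD} A. Cabrera and T. Drummond, \emph{Van Est isomorphism for homogeneous cochains}, Pacific J. Math. 287 (2017), 297--336.

\bibitem{Ca} C. C. C\'ardenas, \emph{Deformations of Lie groupoid morphisms}, arXiv:2312.12762.

\bibitem{CG} X. Z. Cheng and E. Getzler, \emph{Transferring homotopy commutative algebraic structures}, J. Pure Appl. Algebra 212 (2008), 2535--2542.

\bibitem{Cr} M. Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. 78 (2003), 681--721.

\bibitem{CMS} M. Crainic, J. N. Mestre and I. Struchiner, \emph{Deformations of Lie groupoids}, Int. Math. Res. Not. (2020); arXiv:1510.02530.

\bibitem{CM} M. Crainic and I. Moerdijk, \emph{Deformations of Lie brackets: cohomological aspects}, J. Eur. Math. Soc. 10 (2008), 1037--1059.

\bibitem{dHO} M. del Hoyo and C. Ortiz, \emph{Morita equivalences of vector bundles}, Int. Math. Res. Not. (2020), 4395--4432.

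\bibitem{Du} J. L. Dupont, \emph{Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology 15 (1976), 233--245.

\bibitem{ETV} C. Esposito, A. G. Tortorella and L. Vitagliano, \emph{Infinitesimal automorphisms of VB-groupoids and algebroids}, Q. J. Math. 70 (2019), 1039--1089.

\bibitem{FM} D. Fiorenza and M. Manetti, \emph{$L_\infty$ structures on mapping cones}, Algebra Number Theory 1 (2007), 301--330.

\bibitem{FMM} D. Fiorenza, M. Manetti and E. Martinengo, \emph{Semicosimplicial DGLAs in deformation theory}, arXiv:0803.0399; published as \emph{Cosimplicial DGLAs in deformation theory}, Comm. Algebra 40 (2012), 2243--2260.

\bibitem{Ge} E. Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. 170 (2009), 271--301.

\bibitem{GM} W. M. Goldman and J. J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988), 43--96.

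\bibitem{LP} P. P. La Pastina, \emph{Deformations of vector bundles in the categories of Lie algebroids and groupoids}, PhD thesis, Sapienza Universit\`a di Roma, 2019.

\bibitem{LV} P. P. La Pastina and L. Vitagliano, \emph{Deformations of vector bundles over Lie groupoids}, arXiv:1907.05670.

\bibitem{LS} R. Lawrence and D. Sullivan, \emph{A formula for topology/deformations and its significance}, Fund. Math. 225 (2014), 229--242.

\bibitem{LoV} J.-L. Loday and B. Vallette, \emph{Algebraic Operads}, Springer, 2012.

\bibitem{Ma} K. C. H. Mackenzie, \emph{General Theory of Lie Groupoids and Lie Algebroids}, Cambridge University Press, 2005.

\bibitem{Man} M. Manetti, \emph{Lie Methods in Deformation Theory}, Springer, 2022.

\bibitem{OW} C. Ortiz and J. Waldron, \emph{On the Lie 2-algebra of sections of an LA-groupoid}, J. Geom. Phys. 145 (2019).

\bibitem{Pe} E. Petracci, \emph{Universal representations of Lie algebras by coderivations}, Bull. Sci. Math. 127 (2003), 439--465.

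\bibitem{Pr} J. P. Pridham, \emph{An outline of shifted Poisson structures and deformation quantisation in derived differential geometry}, arXiv:1804.07622.

\bibitem{Se} P. \v Severa, \emph{$L_\infty$ algebras as 1-jets of simplicial manifolds (and a bit beyond)}, arXiv:math/0612349.

\end{thebibliography}

\end{document}
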